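\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Br}{\operatorname{Br}}

\title[Local-global principles without factorization]
{Local-global principles over function fields of $p$-adic curves,
without factorization in algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued
field $K$. Colliot-Th\'el\`ene, Parimala and Suresh proved a local-global
principle, relative to the discrete valuations of $F$, for

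(i) smooth quadrics of positive dimension, in residue characteristic other
than $2$;

(ii) principal homogeneous spaces of a reductive group defined over the
integers of $K$, when $K$ is $p$-adic or the group satisfies a rationality
condition.

We derive both theorems from one criterion in which no group appears. Its proof
rests on Weierstrass preparation and a single use of the contraction principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complete discrete valuation ring, for instance the ring of
integers of a $p$-adic field. We write $t$ for a uniformizer, $K$ for the
fraction field and $k$ for the residue field. Let $F$ be a function field in
one variable over $K$. Its discrete valuations of rank one form a set $\Omega$,
and each $v\in\Omega$ gives a completion $F_v$. One asks which $F$-varieties
with points in every $F_v$ have a point in $F$.

\medskip

The main results of Colliot-Th\'el\`ene, Parimala and Suresh \cite{CPS} give
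two such classes of varieties.

1) Quadrics (\cite[Thm.~3.1]{CPS}; Theorem \ref{quad} below):

{\it Suppose that $\operatorname{char}k\neq2$ and that $F=K(X)$ for a smooth,
projective, geometrically integral curve $X$. A nondegenerate quadratic form of
rank at least $3$ which is isotropic over every $F_v$ is isotropic over $F$.}

2) Principal homogeneous spaces (\cite[Thms.~4.3 and 4.8]{CPS}; Theorems
\ref{tors} and \ref{padic} below):

{\it Let $G$ be a reductive $A$-group. Suppose that $K$ is $p$-adic, or that
$G_F\times H$ is $F$-rational for some connected linear $F$-group $H$. A class
in $H^1(F,G)$ which is trivial over every $F_v$ is trivial.}

\medskip

The proofs in \cite{CPS} combine local computations on a model of $F$ with a
global theorem of Harbater, Hartmann and Krashen \cite[Thm.~3.7]{HHK}. Most of
the work lies in that theorem. It uses the patching fields of \cite{HH}, a
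rational group acting transitively on the variety, and factorization theorems
for that group. The later treatments \cite{HHK2, Gr, Me, GP} also depend on
factorization in a group.

\medskip

Here we replace this global part by a direct argument. By a {\it regular model}
of $F$ we mean a regular connected scheme $\X$, flat and projective over $A$,
with function field $F$. For a point $P$ of the special fibre, closed or not,
let $F_P$ be the fraction field of the completed local ring $\hat O_{\X,P}$. We
prove (Theorem \ref{crit}):

{\it A geometrically integral $F$-variety which is rational over every $F_P$
has an $F$-point.}

The idea is as follows. For a well chosen $x\in F$, Hensel's lemma gives a
family of points whose coordinates are series in $1/x$. Near $x=0$ the variety
is birational to affine space, so there a point is just a tuple of functions
subject to no equation. We move in the family until these functions become
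quotients of power series in $x$, which is a fixed point problem. A function
with both kinds of expansion is rational.

Sections 2 and 3 prove the criterion and use only textbook facts. Sections 4
and 5 check its hypothesis in the two cases. These local verifications are
shortened versions of those in \cite{CPS}, and we claim no novelty for them.
Section 6 compares the argument with earlier ones and records what it borrows.

\medskip

The notation $A,t,K,k$ is fixed throughout. Reductive group schemes have
connected fibres.

\section{Two lemmas on Laurent series}

Let $x$ be a variable. The $t$-adic completion of $A[[x]][1/x]$ is a complete
discrete valuation ring with residue field $k((x))$. Its fraction field $L$
consists of the series
$$\varphi=\sum_{i\in\bbZ}c_ix^i,\qquad c_i\in K \text{ bounded},\quad
c_i\to0\text{ as }i\to-\infty,$$
with absolute value $|\varphi|=\max|c_i|$. Inside $L$ we consider
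$$L_+=\Frac A[[x]],\qquad
A_-=\Bigl\{\sum_{i\le0}c_ix^i\in L\ :\ c_i\in A\Bigr\}.$$
The ring $A_-$ is the $t$-adic completion of $A[1/x]$. The field $L_+$ contains
$K(x)$. It also contains every element of $L$ with finitely many terms of
negative degree, so it is dense in $L$.

\begin{lem}\label{inter}
One has $L_+\cap A_-\subset K(x)$.
\end{lem}

\begin{proof}
By Weierstrass preparation, a nonzero element of $A[[x]]$ is a unit times a
polynomial. So for $\varphi\in L_+$ there is a nonzero $u\in A[x]$ with
$u\varphi\in A[[x]]$. If also $\varphi\in A_-$, then $u\varphi$ has no term of
degree greater than $\deg u$, and is therefore a polynomial.
\end{proof}

We give $L^n$ the maximum norm.

\begin{lem}\label{fix}
Let $\theta$ be a map from a neighbourhood of $0$ in $L^n$ to $L^n$, given by
convergent power series, whose Jacobian matrix $J$ at $0$ is invertible. Every
neighbourhood of $0$ contains an $h\in A_-^n$ such that $\theta(h)\in L_+^n$.
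\end{lem}

\begin{proof}
We may multiply $\theta$ by a matrix in $\GL_n(L_+)$ and add to it a vector in
$L_+^n$. Multiplying by a matrix close to $J^{-1}$, we arrange that the entries
of $J-1$ have absolute value at most $|t|$. Write $\theta(h)=h+\rho(h)$. On the
ball $D=\{|h|\le\varepsilon\}$, a monomial of degree $j\ge2$ is
$\varepsilon^{j-1}$-Lipschitz. So for every small enough $\varepsilon\le1$,
$$|\rho(h)-\rho(h')|\le|t|\,|h-h'|\qquad(h,h'\in D).$$
Fix such an $\varepsilon$. Subtracting from $\theta$ a vector of $L_+^n$ close
to $\theta(0)$ preserves this inequality and gives $|\rho(0)|\le\varepsilon$.
Thus $\rho(D)\subset D$.

For $\varphi\in L^n$, let $\varphi_-$ be the sum of the terms of negative
degree in $x$. This operation is additive and does not increase the norm. Hence
$h\mapsto-\rho(h)_-$ is a contraction of $D$. Its fixed point $h$ lies in
$A_-^n$, and $\theta(h)=\rho(h)-\rho(h)_-$ has no term of negative degree, so
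it lies in $L_+^n$.
\end{proof}

\section{A local-global principle for locally rational varieties}

\begin{thm}\label{crit}
Let $F$ be a function field in one variable over $K$, and $\X$ a regular model
of $F$ with special fibre $Y$. Let $Z$ be a geometrically integral $F$-variety.
If $Z_{F_P}$ is $F_P$-rational for every point $P\in Y$, then
$Z(F)\neq\emptyset$.
\end{thm}

\begin{proof}
Let $d=\dim Z$. The letter $\eta$ runs through the generic points of $Y$.

\medskip

{\it Choice of an equation.} We may replace $Z$ by a dense open subset. Since
$F(Z)$ is separably generated over $F$, we may thus assume that $Z$ is given in
$\bbA^{d+1}_F$, with coordinates $y=(y_1,\dots,y_d)$ and $z$, by
$$f(y,z)=0,\qquad\delta(y)\ne0,$$
and that $f_z=\partial f/\partial z$ is invertible on $Z$. The projection
$y:Z\to\bbA^d_F$ is then \'etale.

Each $Z_{F_\eta}$ is rational over an infinite field, so it has a rational
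point $(a,b)$. By Taylor's formula, the polynomial
\begin{equation}\label{rescale}
\frac{f(a+t^{2N}y,\;b+t^Nz)}{t^N f_z(a,b)}
\end{equation}
tends to $z$ coefficientwise as $N\to\infty$. Fix $N$ such that, for each
$\eta$, it lies in $z+t\hat O_{\X,\eta}[y,z]$. This is an open condition on
$(a,b)\in F_\eta^{d+1}$. By weak approximation, a single $(a,b)\in F^{d+1}$
satisfies it for all $\eta$. After the change of variables in \eqref{rescale},
we may therefore assume
$$f=z-t\,g(y,z),$$
where the coefficients of $g\in F[y,z]$ are regular on an open set $U\subset\X$
containing every $\eta$.

\medskip

{\it Choice of $x$.} Embed $\X$ in a projective space over $A$. By homogeneous
prime avoidance, some form $s_0$ of positive degree vanishes on $\X\setminus U$
and at no $\eta$. It has finitely many zeros on $Y$, and some form $s_1$ of
positive degree vanishes at none of them. Passing to powers, we make the two
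degrees equal. The forms have no common zero on $Y$, hence none on $\X$, by
properness. So $x=s_0/s_1$ defines a morphism $\X\to\bbP^1_A$. It is affine and
proper, hence finite, and it is surjective since $\dim\X=2$.

Let $B$ be the ring of the affine open set $\{s_0\neq0\}\subset U$. It is
finite over $A[1/x]$, has fraction field $F$, and contains the coefficients of
$g$. Consider the ring $R=F\otimes_{K(x)}L$ and its subrings
$$R_+=F\otimes_{K(x)}L_+,\qquad B_-=B\cdot A_-.$$
Being a finite $A_-$-module, $B_-$ is $t$-adically complete. Choose a basis of
$F$ over $K(x)$ consisting of elements of $B$. It identifies $R$ with $L^m$ and
$R_+$ with $L_+^m$, and we have $A_-^m\subset B_-\subset\beta^{-1}A_-^m$ for
some nonzero $\beta\in A[1/x]$. So $B_-$ is bounded in $R$, and Lemma
\ref{inter} gives
\begin{equation}\label{cap}
R_+\cap B_-\subset F.
\end{equation}

Let $S\subset Y$ be the finite set of points above the point $t=x=0$ of
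$\bbP^1_A$. The base change of $\X\to\bbP^1_A$ to $A[[x]]$ is the spectrum of
$\prod_{P\in S}\hat O_{\X,P}$. Each factor is a two-dimensional domain, finite
over $A[[x]]$. Tensoring with $L_+$, we get
$$R_+=\prod_{P\in S}F_P.$$

\medskip

{\it A chart over $R_+$.} For $P\in S$, the hypothesis provides a dense open
set $V_P\subset Z_{F_P}$ with an open immersion into $\bbA^d_{F_P}$. The
complement of $V_P$ has dimension less than $d$. Shrinking $V_P$, we may
therefore assume that it is defined by $\delta_P(y)\ne0$, for a nonzero
multiple $\delta_P\in F_P[y]$ of $\delta$. Since $A$ is infinite, some point of
$A^d$ is a zero of no $\delta_P$. Translating $y$ by that point keeps the
coefficients of $g$ in $B$. So we may assume that
$\Delta=(\delta_P)_{P\in S}\in R_+[y]$ has invertible constant term. The
disjoint union of the $V_P$ is
$$V=\Spec R_+[y,z,1/\Delta]/(f),$$
and it comes with an open immersion $\psi:V\to\bbA^d_{R_+}$.

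\medskip

{\it A family of points over $B_-$.} The map $\zeta\mapsto t\,g(y,\zeta)$ has a
fixed point $\zeta(y)$ in the $t$-adic completion of $B_-[y]$ (Hensel's lemma).
This power series has bounded coefficients, so it converges near $0$ in $R^d$.
For small $h\in R^d$ the element $\Delta(h)$ is invertible, and we obtain a
point
$$\sigma(h)=(h,\zeta(h))\in V(R).$$
If moreover $h\in B_-^d$, the series $\zeta(h)$ converges $t$-adically in
$B_-$, to the same sum because $B_-$ is bounded. The coordinates of $\sigma(h)$
then lie in $B_-$.

\medskip

{\it Conclusion.} The map $\theta=\psi\circ\sigma$ is given near $0$ in
$R^d=L^{md}$ by convergent power series. Its differential at $0$ is invertible,
because $\sigma$ is a section of the \'etale projection $y$ and $\psi$ is an
open immersion. By Lemma \ref{fix}, there is a small
$h\in A_-^{md}\subset B_-^d$ with $\psi(\sigma(h))\in R_+^d$. This $R_+$-point
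of $\bbA^d$ lies in the open set $\psi(V)$, since it does so after the
surjective base change $\Spec R\to\Spec R_+$. Hence $\sigma(h)\in V(R_+)$.

The coordinates of $\sigma(h)$ thus lie both in $R_+$ and in $B_-$. By
\eqref{cap} they lie in $F$. They satisfy $f=0$ and $\delta\ne0$, so
$\sigma(h)\in Z(F)$.
\end{proof}

\section{The local-global principle for quadratic forms}

We use resolution of singularities in the following form (\cite{Lip};
\cite[Cor.~8.3.51, Thm.~9.2.26]{Liu}). If $X/K$ is a smooth, projective,
geometrically integral curve and $a_1,\dots,a_n\in K(X)^\times$, then $K(X)$
has a regular model on which the zeros and poles of the $a_i$ lie on a strict
normal crossings divisor.

\begin{thm}\label{quad}
Assume $\operatorname{char}k\ne2$. Let $F$ be the function field of a smooth,
projective, geometrically integral $K$-curve, and $q$ a nondegenerate quadratic
form of rank $n\ge3$ over $F$. If $q$ is isotropic over $F_v$ for all
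$v\in\Omega$, it is isotropic over $F$.
\end{thm}

\begin{proof}
Write $q=\langle a_1,\dots,a_n\rangle$ and choose a model $\X$ as above. Since
$n\geq3$, the smooth projective quadric $q=0$ is geometrically integral. By
stereographic projection, it is rational over any field where it has a point.
In view of Theorem \ref{crit}, it is enough to show that $q$ is isotropic over
each $F_P$. For a generic point of the special fibre this is part of the
hypothesis.

Let $P$ be closed, and put $O=O_{\X,P}$. There are regular parameters $r,s$ of
$O$ such that, after multiplying the $a_i$ by squares,
$$a_i=u_ib_i,\qquad u_i\in O^\times,\quad b_i\in\{1,r,s,rs\}.$$
Let $v$ be the $s$-adic valuation. Its residue field $\Frac(O/s)$ carries the
$r$-adic valuation. The composite is a valuation $w$ on $F_v$ which dominates
$O$, has residue field $\kappa(P)$, and has value group
$\bbZ\,w(r)\oplus\bbZ\,w(s)$.

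Take a nontrivial relation $\sum a_iz_i^2=0$ in $F_v$. Let $I$ be the set of
indices for which $w(a_iz_i^2)$ is minimal, and scale so that $z_j=1$ for some
$j\in I$. For $i\in I$ we have $w(b_i)+2w(z_i)=w(b_j)$, which forces $b_i=b_j$
and $w(z_i)=0$. Dividing the relation by $b_j$ and reducing, we get
$\sum_{i\in I}\bar u_i\bar z_i^2=0$ in $\kappa(P)$, with $\bar z_j=1$. By
Hensel's lemma, $\langle u_i\rangle_{i\in I}$ is isotropic over $\hat O$. So
the subform $b_j\langle u_i\rangle_{i\in I}$ of $q$ is isotropic over $F_P$.
\end{proof}

\begin{remark}
As in \cite{CPS}, only the valuations attached to codimension one points of the
chosen model are needed. For $n=2$ the quadric is not geometrically integral,
and the statement fails \cite[\S6]{CPS}.
\end{remark}

\section{The local-global principle for principal homogeneous spaces}

Let $G$ be a reductive $A$-group. We use four classical results.

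(a) There is a closed embedding $G\subset\GL_{n,A}$, and the quotient
$\GL_{n,A}/G$ is an affine $A$-scheme of finite type \cite[6.12]{CS2}.

(b) A torsor under a reductive group over a discrete valuation ring is trivial
if it is trivial over the fraction field (\cite{Nis}; \cite[Thm.~1]{Guo}).

(c) Over a finite field, a connected reductive group is quasisplit and has only
trivial torsors (Lang; \cite[III, \S2]{Se}).

(d) A torus $T$ over a field, split by a cyclic extension, fits into an exact
sequence of tori $1\to Q\to T'\to T\to1$ with $T'$ quasitrivial and $Q$ a
direct factor of a quasitrivial torus (Endo and Miyata;
\cite[\S1, \S5]{CS1}).

\medskip

The first lemma is not new: compare \cite[Thm.~6.13]{CS2} and
\cite[Lemma~4.1, Thm.~4.2]{CPS}.

\begin{lem}\label{local}
Let $\X$ be a regular model of $F$, and $E$ a $G_F$-torsor with
$E(F_v)\ne\emptyset$ for all $v\in\Omega$. Then $E(F_P)\ne\emptyset$ for every
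closed point $P$ of $\X$.
\end{lem}

\begin{proof}
Put $O=O_{\X,P}$ and $W=\GL_{n,A}/G$. By Hilbert's theorem 90, $E$ is the fibre
of $\GL_n\to W$ over some $e\in W(F)$. Let $v$ run through the height one
primes of $O$. The set of $\gamma\in\GL_n(F_v)$ with
$\gamma^{-1}e\in W(\hat O_v)$ is open and contains $E(F_v)$. So it contains
some $\gamma_v\in\GL_n(F)$, and then $\gamma_v^{-1}e\in W(O_v)$. For almost all
$v$ we can and do take $\gamma_v=1$.

The $O$-module $M=\bigcap_v\gamma_vO_v^n\subset F^n$ is finitely generated and
reflexive, with localizations $M_v=\gamma_vO_v^n$
\cite[VII, \S4, no.~3, Thm.~3]{Bo}. As $O$ is regular local of dimension $2$,
this module is free, say $M=\gamma O^n$. Since $W$ is affine,
$$\gamma^{-1}e\in\bigcap_vW(O_v)=W(O).$$
The fibre over $\gamma^{-1}e$ is a $G$-torsor $\mathcal E$ over $O$ with
generic fibre $E$.

By Hensel's lemma, it remains to find a $\kappa(P)$-point of $\mathcal E$. If
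$k$ is finite, (c) provides one. In general, let $s$ be a regular parameter of
$O$ and $v$ the $s$-adic valuation. By (b), $\mathcal E$ has a point over
$\hat O_v$, hence over the residue field $\Frac(O/s)$. By (b) again, it has a
point over $O/s$, hence over $\kappa(P)$.
\end{proof}

\begin{thm}\label{tors}
Let $F$ be the function field of a regular connected curve $\X$, flat and
projective over $A$. Let $G$ be a reductive $A$-group such that $G_F\times_FH$
is $F$-rational for some connected linear algebraic $F$-group $H$. Then the
kernel of $H^1(F,G)\to\prod_{v\in\Omega}H^1(F_v,G)$ is trivial.
\end{thm}

\begin{proof}
Let $E$ be a torsor with class in the kernel. It has a point over every $F_P$:
by assumption if $P$ is a generic point of the special fibre, and by Lemma
\ref{local} if $P$ is closed. So the geometrically integral variety
$E\times_FH$ becomes isomorphic to $G_F\times_FH$, hence rational, over every
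$F_P$. By Theorem \ref{crit} it has an $F$-point, and so does $E$.
\end{proof}

\begin{remark}
Taking $G=\mathrm{PGL}_n$ and $H=1$ gives the injectivity of
$\Br F\to\prod_v\Br F_v$, which is the second assertion of
\cite[Thm.~4.3]{CPS}.
\end{remark}

When $k$ is finite, a suitable $H$ always exists. We construct it as in
\cite[Lemma~4.5]{CPS}.

\begin{thm}\label{padic}
Let $K$ be a $p$-adic field, and $F$ the function field of a smooth,
projective, geometrically integral $K$-curve. For every reductive $A$-group
$G$, the kernel of $H^1(F,G)\to\prod_{v\in\Omega}H^1(F_v,G)$ is trivial.
\end{thm}

\begin{proof}
The pairs formed by a Borel subgroup of $G$ and a maximal torus in it are
parametrized by a smooth $A$-scheme \cite[XXII, 5.8.3]{SGA}. By (c) and
Hensel's lemma, such a pair exists over $A$. Let $T/K$ be the generic fibre of
its torus. The big cell shows that $G_K$ is birational to the product of $T$
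and an affine space.

The torus $T$ is split by an unramified extension of $K$, which is cyclic. Take
a sequence as in (d). By Hilbert's theorem 90, $H^1(K(T),Q)=0$, so $T\times Q$
is birational to the rational variety $T'$. Thus $G_K\times Q$ is $K$-rational.
Choose a regular model of $F$ and apply Theorem \ref{tors} with $H=Q_F$.
\end{proof}

\section{Connection to earlier proofs}

The proof of Theorem \ref{crit} is still a gluing argument, and it owes several
ingredients to field patching. The rings $L$, $L_+$, $A_-$, Lemma \ref{inter},
the finite map to $\bbP^1_A$ and the description of $R_+$ are elementary cases
of constructions of Harbater and Hartmann \cite{HH}. The reduction to the line,
the use of the density of $L_+$, and successive approximation along an additive
splitting appear in \cite[\S\S2--3]{HHK}. The closest predecessors of Lemma
\ref{fix} are \cite[Thm.~2.5]{HHK} and its reformulation through the implicit
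function theorem by Gille and Parimala \cite[\S3.1]{GP}. Gluing sections by
moving them in families is also familiar from Oka theory \cite{Gro}.

In \cite{HHK} and \cite{GP}, the approximation is applied to a group law. One
deduces a factorization theorem, and then moves local points into agreement by
a transitive action. Here it is applied once, to a change of coordinates on the
variety itself. This has three consequences.

(i) No factorization theorem is needed. For quadrics, the group
$\mathrm{SO}(q)$, its Cayley parametrization and Witt's transitivity theorem
disappear.

(ii) The fields attached to open subsets and to branches of the special fibre
are never introduced. The description of $F$ as their inverse limit
\cite[Prop.~6.3]{HH} is replaced by Lemma \ref{inter}.

(iii) Solvability over the open subsets needs no separate proof, since the
series $\zeta$ supplies the point together with its deformations. In
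\cite{CPS} that step is carried out once for quadrics and once for torsors. In
\cite{HHK2}, which contains the analogue of Theorem \ref{crit} for homogeneous
spaces of rational groups, it rests on Artin approximation. Grimm \cite{Gr} made
it elementary for quadrics, while keeping \cite{HHK} as the global input.

Mehmeti \cite{Me} develops factorization on Berkovich curves, and Becher, Grimm
and Gupta \cite{BGG} show, using resolution of singularities, that her theorem
implies Theorem \ref{quad}. Bruneaux and Scavia \cite{BS} treat torsors by
smoothing combs. They allow henselian base rings and nonconstant groups, but
require the curve to be smooth over the base.

Finally, \cite{CPS} reaches Theorem \ref{padic} through a statement on classes
that are only assumed unramified \cite[Thm.~4.6]{CPS}. That statement uses
Harder's vanishing theorem and the Brauer group of curves over finite fields.
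We neither need nor reprove it.

\end{document}
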